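# A short proof of the Bechtold–Coppini law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bechtold and Coppini proved a law of large numbers for weakly interacting diffusions whose initial empirical measures converge only weakly in $H^{-m}$. We show that it follows from the uniqueness estimate for the limit equation, once the limit in $n$ is taken before the supremum over test functions. The proof uses no compactness, rough paths or maximal inequality, and it lowers the hypothesis $m>d/2+3$ to $m>d/2$. Separately, we show that global existence for an arbitrary initial distribution in $H^{-m}$ holds for $d\le2$ and fails for $d\ge3$.

## 1. Statement

Fix $T>0$ and an integer $m>d/2$. Give $H^m=H^m(\mathbb R^d)$ the norm $\|h\|_m^2=\sum_{|\alpha|\le m}\|\partial^\alpha h\|_{L^2}^2$, and let $H^{-m}$ be its dual. By Sobolev's inequality $\|h\|_\infty\le\kappa\|h\|_m$, every probability measure has $H^{-m}$ norm at most $\kappa$.

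As in [1], the kernel $\Gamma:\mathbb R^d\times\mathbb R^d\to\mathbb R^d$ is bounded and Lipschitz, and
$$
\max_{|\beta|\le m}\ \operatorname*{ess\,sup}_x\ \|\partial_x^\beta\Gamma(x,\cdot)\|_m<\infty. \tag{H}
$$
Write $(\Gamma*\mu)(x)=\langle\mu,\Gamma(x,\cdot)\rangle$. The particle system is
$$
dx^{i,n}_t=(\Gamma*\nu^n_t)(x^{i,n}_t)\,dt+dB^i_t,\qquad \nu^n_t=\frac1n\sum_{i=1}^n\delta_{x^{i,n}_t},
$$
where the $B^i$ are independent Brownian motions, independent of the initial positions.

The limit equation is $\partial_t\nu=\frac12\Delta\nu-\operatorname{div}(\nu\,(\Gamma*\nu))$. Let $S_t=e^{t\Delta/2}$. A *mild solution* (an "$m$-weak-mild solution" in [1]) is a path $\nu\in L^\infty([0,T],H^{-m})$ such that, for all $t\in[0,T]$ and $h\in H^m$,
$$
\langle\nu_t,h\rangle=\langle\nu_0,S_th\rangle+\int_0^t\langle\nu_s,\nabla S_{t-s}h\cdot(\Gamma*\nu_s)\rangle\,ds. \tag{M}
$$
A *weak solution* is a measurable family $(\rho_t)$ of probability measures satisfying
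$$
\langle\rho_t,h\rangle=\langle\rho_0,h\rangle+\int_0^t\langle\rho_s,\tfrac12\Delta h+b_s\cdot\nabla h\rangle\,ds\qquad(h\in C_c^\infty) \tag{W}
$$
with $b_s=\Gamma*\rho_s$.

The random elements $\nu_0^n$ and $\nu^n$ lie in fixed balls of the duals of the separable spaces $H^m$ and $L^1([0,T],H^m)$. The weak-\* topology is metrizable on these balls. Convergence in probability therefore means that the pairing with each fixed test function converges in probability. Equivalently, every subsequence has a further subsequence that converges almost surely to the limit.

**Theorem 1.** Let $\nu_0\in H^{-m}$.

1. There is at most one mild solution starting from $\nu_0$.
2. If $\nu_0$ is a finite signed measure, there is one. If $\nu_0\in\mathcal P(\mathbb R^d)$, it belongs to $C([0,T],\mathcal P(\mathbb R^d))$ and is the unique weak solution starting from $\nu_0$.
3. Suppose that $\nu^n_0\rightharpoonup\nu_0$ in $H^{-m}$ in probability. Then the mild solution $\nu$ exists, and
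$$\nu^n\overset{*}{\rightharpoonup}\nu\quad\text{in }L^\infty([0,T],H^{-m}),\text{ in probability.}$$
Moreover, $\mathbb E|\langle\nu^n_t-\nu_t,h\rangle|^2\to0$ for every $t\in[0,T]$ and $h\in H^m$.

This contains the main theorem of [1] (Theorem 2.3), with one qualification. Read literally, that theorem also asserts existence on $[0,T]$ for *every* $\nu_0\in H^{-m}$, although its proof constructs solutions only for limits of empirical measures. The literal assertion is false in general. The next theorem settles it, and is not needed for Theorem 1.

**Theorem 2.** Every $\nu_0\in H^{-m}$ has a mild solution on some interval $[0,\tau]$, $\tau>0$. If $d\le2$, it has one on $[0,T]$. If $d\ge3$, there are a smooth, bounded, Lipschitz $\Gamma$ satisfying (H) for every $m$, and a nonnegative $\nu_0\in L^2\subset H^{-m}$, for which no mild solution on $[0,T]$ exists.

## 2. Earlier proofs, and what is new

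Bechtold and Coppini [1] assume $m>d/2+3$. They bound the noise pathwise by building a rough integral adapted to the semigroup. They bound it again in probability, using a contour integral of the resolvent and a maximal inequality for self-normalized martingales. They then extract weak-\* convergent subsequences, identify the limits, and apply a separate uniqueness result.

Bellingeri and Coppini [2] remove the rough paths, in the kinetic version of the problem. Using Fourier analysis and the Garsia–Rodemich–Rumsey lemma, they obtain a rate of convergence in a negative Sobolev norm. Their initial data must converge in that norm.

When the limit is a probability measure, there are classical methods that need less smoothness of $\Gamma$:

- coupling, for independent initial data (Sznitman [7]);
- tightness, identification of the limit and uniqueness (Oelschläger [6], Gärtner [4]);
- Tanaka's pathwise method [8], developed by Coghi, Deuschel, Friz and Maurelli [3]. For bounded Lipschitz drifts, they prove that the law of the solution is weakly continuous in the joint law of the initial point and the noise.

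These results do not cover the hypothesis of Theorem 1, which lets mass escape to infinity. For example, put $x_0^i=ke_1$ for $2^k\le i<2^{k+1}$. Then $\nu_0^n\rightharpoonup0$ in $H^{-m}$, but each $\nu^n_0$ has an atom of mass at least $1/4$. The sequence is neither tight nor convergent in norm. In particular, a Gronwall estimate for $\|\nu^n_t-\nu_t\|_{-m}$ cannot by itself prove the theorem.

**The new step** is to apply the Gronwall argument to
$$
\sup_{\|h\|_m\le1}\ \limsup_{n\to\infty}\ \big(\mathbb E|\langle\nu^n_t-\nu_t,h\rangle|^2\big)^{1/2},
$$
with the supremum *outside* the limit. This quantity vanishes at $t=0$ under exactly the hypothesis of the theorem, and Fatou's lemma closes the estimate. One lemma then gives both uniqueness and convergence. The noise is needed only for one $t$ and one $h$ at a time, where Itô's isometry bounds it in a line. The improvement to $m>d/2$ is a by-product. To my knowledge, Theorem 2 is also new.

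The other ingredients are standard and are proved below. The mild formulation and the splitting (5) follow [1]. The existence proof is the Picard iteration for McKean's nonlinear process (compare [7, 8]). The exponential weight is Bielecki's device.

## 3. Proof of Theorem 1

### Two elementary inequalities

By Plancherel's theorem,
$$
\|S_th\|_m\le\|h\|_m,\qquad\|\nabla S_th\|_m\le t^{-1/2}\|h\|_m. \tag{1}
$$

For $|\beta|\le m$ we have $\partial^\beta(\Gamma*\mu)(x)=\langle\mu,\partial_x^\beta\Gamma(x,\cdot)\rangle$ almost everywhere. This is clear for $\mu\in C_c^\infty$, and extends to $\mu\in H^{-m}$ by density and (H). So for a vector field $g\in H^m$, Leibniz's rule gives
$$
\|g\cdot(\Gamma*\mu)\|_m^2\le C_0\sum_{\alpha,\beta,j}\int|\partial^\alpha g(x)|^2\,\langle\mu,\partial_x^\beta\Gamma_j(x,\cdot)\rangle^2\,dx, \tag{2}
$$
where $|\alpha|,|\beta|\le m$, $1\le j\le d$ and $C_0=C_0(d,m)$. Setting $K^2=C_0\sum_{\beta,j}\operatorname{ess\,sup}_x\|\partial^\beta_x\Gamma_j(x,\cdot)\|_m^2$, we get in particular
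$$
\|g\cdot(\Gamma*\mu)\|_m\le K\|g\|_m\|\mu\|_{-m}. \tag{3}
$$
By (1), (3) and (M), a mild solution is bounded on all of $[0,T]$, and not just essentially bounded.

### The key lemma

**Lemma.** Let $\nu$ be a mild solution. Let $\mu^n$ be jointly measurable random paths in $H^{-m}$, bounded uniformly in $n,t,\omega$. Suppose that, for each $t$ and each $h\in C_c^\infty$,
$$
r^n_t(h):=\langle\mu^n_t,h\rangle-\langle\nu_0,S_th\rangle-\int_0^t\langle\mu^n_s,\nabla S_{t-s}h\cdot(\Gamma*\mu^n_s)\rangle\,ds\ \longrightarrow\ 0\quad\text{in }L^2(\mathbb P).
$$
Then $\langle\mu^n_t,h\rangle\to\langle\nu_t,h\rangle$ in $L^2(\mathbb P)$ for each $t$ and each $h\in H^m$.

*Proof.* Let $R$ bound the norms of all $\mu_t^n$ and $\nu_t$, and put $\eta^n=\mu^n-\nu$. For a sequence of random variables write $[\xi^n]=\limsup_n(\mathbb E|\xi^n|^2)^{1/2}$. Fix $\lambda>4\pi K^2R^2$, and let $A\le2R$ be the least constant such that
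$$
[\langle\eta^n_t,h\rangle]\le Ae^{\lambda t}\|h\|_m\qquad\text{for all }t\in[0,T],\ h\in H^m. \tag{4}
$$
We must show that $A=0$.

Fix $t$ and $h\in C_c^\infty$, and put $g_s=\nabla S_{t-s}h$. Subtracting (M) gives
$$
\langle\eta^n_t,h\rangle=r^n_t(h)+\int_0^t\Big(\langle\eta^n_s,g_s\cdot(\Gamma*\nu_s)\rangle+\langle\mu^n_s,g_s\cdot(\Gamma*\eta^n_s)\rangle\Big)ds. \tag{5}
$$
In the first term of the integrand, the test function is deterministic and does not depend on $n$. So (4) and (3) give
$$
[\langle\eta^n_s,g_s\cdot(\Gamma*\nu_s)\rangle]\le KRAe^{\lambda s}\|g_s\|_m.
$$
The second term is at most $R\|g_s\cdot(\Gamma*\eta^n_s)\|_m$ in absolute value. Take expectations in (2), apply the reverse Fatou lemma in $x$, and use (4):
$$
[\langle\mu^n_s,g_s\cdot(\Gamma*\eta^n_s)\rangle]^2
\le R^2C_0\sum_{\alpha,\beta,j}\int|\partial^\alpha g_s(x)|^2\,[\langle\eta^n_s,\partial_x^\beta\Gamma_j(x,\cdot)\rangle]^2\,dx
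\le\big(KRAe^{\lambda s}\|g_s\|_m\big)^2.
$$
Fatou's lemma applies because, by (H), the integrands are dominated by a constant times $|\partial^\alpha g_s|^2$.

The integrand in (5) is dominated by $4KR^2(t-s)^{-1/2}\|h\|_m$. Minkowski's inequality, the reverse Fatou lemma in $s$, and (1) therefore give
$$
[\langle\eta^n_t,h\rangle]\le2KRA\|h\|_m\int_0^t\frac{e^{\lambda s}}{\sqrt{t-s}}\,ds\le2KR\sqrt{\pi/\lambda}\;Ae^{\lambda t}\|h\|_m.
$$
The left side is $2R$-Lipschitz in $h\in H^m$, so this bound extends from $C_c^\infty$ to $H^m$. Since $2KR\sqrt{\pi/\lambda}<1$, the minimality of $A$ forces $A=0$. ∎

### Part 1: uniqueness

Apply the Lemma with every $\mu^n$ equal to a second mild solution. Then $r^n=0$, so the two solutions coincide.

### Part 2: existence and weak solutions

*Weak implies mild.* Let $(\rho_t)$ be signed measures of uniformly bounded total variation that satisfy (W) for a bounded measurable drift $b$. By density, (W) holds for $h\in H^{m+2}$. Thus $\rho$ is the indefinite integral of a bounded $H^{-m-2}$-valued function. For $h\in C_c^\infty$, the map $s\mapsto S_{t-s}h$ is $C^1$ into $H^{m+2}$, with derivative $-\frac12\Delta S_{t-s}h$. The product rule for $\langle\rho_s,S_{t-s}h\rangle$ gives
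$$
\langle\rho_t,h\rangle=\langle\rho_0,S_th\rangle+\int_0^t\langle\rho_s,\nabla S_{t-s}h\cdot b_s\rangle\,ds, \tag{6}
$$
which extends to $h\in H^m$ by (1). In particular, weak solutions are mild, and so are unique by Part 1.

*Existence.* Let $\nu_0$ have total variation $V<\infty$, let $L$ be the Lipschitz constant of $\Gamma$, and let $B$ be a Brownian motion. We solve
$$
X^x_t=x+B_t+\int_0^t(\Gamma*\nu_s)(X^x_s)\,ds,\qquad\nu_s=\int\operatorname{Law}(X^y_s)\,\nu_0(dy),
$$
for all $x\in\mathbb R^d$ at once, by Picard iteration from $X^{x,0}_t=x+B_t$. The differences $D_k(t)=\sup_{x,\omega}|X^{x,k+1}_t-X^{x,k}_t|$ satisfy
$$
D_0\le VT\|\Gamma\|_\infty,\qquad D_{k+1}(t)\le2LV\int_0^tD_k(s)\,ds.
$$
Hence the iterates converge uniformly to an adapted solution with continuous paths.

Apply Itô's formula to $h(X^x_t)$, take expectations, and integrate against $\nu_0(dx)$. This gives (W) for $\nu$ with $b=\Gamma*\nu$, so $\nu$ is a mild solution by (6). If $\nu_0$ is a probability measure, so is each $\nu_t$, and $t\mapsto\nu_t$ is weakly continuous by dominated convergence.

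### Part 3: the law of large numbers

For $0\le h\in C_c^\infty$, the hypothesis gives $0\le\langle\nu_0,h\rangle\le\|h\|_\infty$. So $\nu_0$ is a nonnegative measure of mass at most one, and $\nu$ exists by Part 2.

Take $\mu^n=\nu^n$ in the Lemma; these paths are bounded by $\kappa$. Fix $t$ and $h\in C_c^\infty$. Itô's formula for $s\mapsto(S_{t-s}h)(x^{i,n}_s)$, averaged over $i$, gives
$$
r^n_t(h)=\langle\nu^n_0-\nu_0,S_th\rangle+\frac1n\sum_{i=1}^n\int_0^t\nabla S_{t-s}h(x^{i,n}_s)\cdot dB^i_s.
$$
The first term is bounded and tends to $0$ in probability, hence in $L^2(\mathbb P)$. By Itô's isometry and the independence of the $B^i$, the second has mean square at most $T\|\nabla h\|_\infty^2/n$. The Lemma yields $\langle\nu^n_t-\nu_t,h\rangle\to0$ in $L^2(\mathbb P)$ for all $t$ and all $h\in H^m$.

Finally, for $\varphi\in L^1([0,T],H^m)$, dominated convergence gives
$$
\mathbb E\Big|\int_0^T\langle\nu^n_t-\nu_t,\varphi_t\rangle\,dt\Big|\le\int_0^T\mathbb E|\langle\nu^n_t-\nu_t,\varphi_t\rangle|\,dt\longrightarrow0.
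$$
This is weak-\* convergence in probability. Theorem 1 is proved. ∎

## 4. Arbitrary initial distributions: proof of Theorem 2

This section concerns only the existence assertion for data that are not limits of particle systems.

### Local existence

We use a time-weighted norm in the manner of Kato [5]. For $\tau\le1$, put
$$
\|\mu\|_*=\sup_{0<t\le\tau}\big(\|\mu_t\|_{-m}+t^{m/2}\|\mu_t\|_{L^2}\big),\qquad
\langle Q(\mu,\rho)_t,h\rangle=\int_0^t\langle\mu_s,\nabla S_{t-s}h\cdot(\Gamma*\rho_s)\rangle\,ds.
$$
Plancherel's theorem gives $\|S_\cdot\nu_0\|_*\le C\|\nu_0\|_{-m}$. We claim that
$$
\|Q(\mu,\rho)\|_*\le C\sqrt\tau\,\|\mu\|_*\|\rho\|_*.
$$
The $H^{-m}$ part follows from (1) and (3). For the $L^2$ part, take $h\in C_c^\infty$ with $\|h\|_{L^2}=1$ and split the integral at $t/2$.

- For $s<t/2$, use (3) and $\|\nabla S_{t-s}h\|_m\le Ct^{-(m+1)/2}$.
- For $s>t/2$, use $\|\mu_s\|_{L^2}\le(2/t)^{m/2}\|\mu\|_*$, $\|\nabla S_{t-s}h\|_{L^2}\le(t-s)^{-1/2}$ and $\|\Gamma*\rho_s\|_\infty\le C\|\rho\|_*$.

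Each piece contributes at most $Ct^{(1-m)/2}\|\mu\|_*\|\rho\|_*$, which proves the claim.

Thus $\mu\mapsto S_\cdot\nu_0+Q(\mu,\mu)$ is a contraction of a ball, for a time $\tau>0$ that depends on $\nu_0$ only through an upper bound on $\|\nu_0\|_{-m}$. Its fixed point is a mild solution with $\nu_\tau\in L^2$. By the semigroup property, solutions can be concatenated. A solution therefore continues as long as its $H^{-m}$ norm stays bounded.

### A representation formula

Let $\nu$ be a mild solution, bounded by $R$, with $\nu_0=f\in L^2$. By (H), the drift $b_t=\Gamma*\nu_t$ is bounded and Lipschitz in $x$, uniformly in $t$. Let $X^x$ solve $X^x_t=x+B_t+\int_0^tb_s(X^x_s)\,ds$.

By Itô's formula, the finite measures $\rho^k_t=\int_{|x|\le k}\operatorname{Law}(X^x_t)f(x)\,dx$ satisfy (W), and hence (6), with this drift. Subtracting (6) from (M) gives
$$
\|\nu_t-\rho^k_t\|_{-m}\le\|f1_{|x|>k}\|_{L^2}+KR\int_0^t(t-s)^{-1/2}\|\nu_s-\rho^k_s\|_{-m}\,ds.
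$$
Multiply by $e^{-\lambda t}$ with $\lambda$ large, and take the supremum over $t$. The integral is absorbed into the left side, so $\rho^k_t\to\nu_t$ in $H^{-m}$. That is,
$$
\langle\nu_t,h\rangle=\lim_{k\to\infty}\int_{|x|\le k}f(x)\,\mathbb Eh(X^x_t)\,dx\qquad(h\in H^m). \tag{7}
$$

### Global existence for $d\le2$

Restarting at time $\tau$, we may assume $\nu_0=f\in L^2$. Put $\ell(t)=\int_0^t\|b_s\|_\infty\,ds$, so that $|X^x_t-x-B_t|\le\ell(t)$. Sobolev's inequality on the unit ball around $X^x_t$ gives
$$
|h(X^x_t)|^2\le C\sum_{|\alpha|\le m}\int_{|y-x-B_t|\le1+\ell(t)}|\partial^\alpha h(y)|^2\,dy.
$$
Integrating in $x$, we get $\int|h(X^x_t)|^2dx\le C(1+\ell(t))^d\|h\|_m^2$. By (7), Cauchy–Schwarz and $d\le2$,
$$
\|\nu_t\|_{-m}\le C\|f\|_{L^2}(1+\ell(t))^{d/2}\le C'\|f\|_{L^2}\Big(1+\int_0^t\|\nu_s\|_{-m}\,ds\Big),
$$
with $C'$ depending only on $d,m,\Gamma$. Gronwall's lemma bounds the norm, so the solution continues to time $T$.

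### Blow-up for $d\ge3$

Choose $0\le\chi\in C_c^\infty$ with $\chi(y)=1$ for $|y|\le5$. For $M>0$ set
$$
\Gamma(x,y)=-\frac{x}{\sqrt{1+|x|^2}}\,\chi(y),\qquad f(x)=M(1+|x|)^{5/4-d}.
$$
This kernel is smooth, bounded and Lipschitz, and satisfies (H) for every $m$. Since $d\ge3$, we have $f\in L^2$.

Suppose a mild solution with $\nu_0=f$ exists on $[0,T]$. Its drift is $b_t(x)=-a(t)\,x/\sqrt{1+|x|^2}$, where $a(t)=\langle\nu_t,\chi\rangle$. The function $a$ is bounded, and it is nonnegative by (7). Put $\ell(t)=\int_0^ta(s)\,ds$.

The event $\{\sup_{t\le T}|B_t|\le1\}$ has probability $q>0$. On this event, $Y=X^x-B$ satisfies, at almost every time when $|Y|\ge4$,
$$
\frac{d}{dt}|Y|=-a\,\frac{Y\cdot(Y+B)}{|Y|\sqrt{1+|Y+B|^2}}\le-a\,\frac{|Y|-1}{|Y|+2}\le-\frac a2.
$$
Hence $|Y_t|\le\max(4,\,|x|-\ell(t)/2)$ on this event, and $\chi(X^x_t)=1$ whenever $|x|\le4+\ell(t)/2$. By (7), for almost every $t$,
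$$
\ell'(t)=a(t)\ge q\int_{|x|\le4+\ell(t)/2}f(x)\,dx\ge cM(1+\ell(t))^{5/4},
$$
where $c=c(d,T)>0$. It follows that $cMT\le\int_0^\infty(1+u)^{-5/4}\,du=4$. For $M>4/(cT)$ this is a contradiction. ∎
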